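\documentclass{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\def\ZZ{\mathbb{Z}}
\def\RR{\mathbb{R}}

\begin{document}

\title{Inscribed realizations of generalized associahedra}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

A convex polytope is \emph{inscribable} if it is combinatorially equivalent to one with all vertices on a sphere. Reiner and Ziegler \cite{RZ} found that the associahedron is inscribable in every dimension. Unpublished calculations of Ziegler show the same for the cyclohedron. Ceballos and Ziegler \cite[Section~3]{CZ} record these facts as an open mystery and ask why the phenomenon recurs.

The two polytopes are the generalized associahedra of types $A$ and $B$, so the first thing to decide is whether the phenomenon holds for all root systems. We show that it does not. In rank at least five, no irreducible generalized associahedron other than these two is inscribable (Theorem~\ref{th:main}). The same obstruction applies to the halohedra of Devadoss, Heath and Vipismakul \cite{DHV}.

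Inscribable $3$-polytopes were characterized by Rivin \cite{Rivin}, but few obstructions are known in higher dimension. Doolittle, Labb\'e, Lange, Sinn, Spreer and Ziegler \cite{DLLSSZ} derived one from Miquel's circle theorem and applied it to duals of cyclic polytopes. An algebraic form of Miquel's theorem also appears below, in (\ref{eq:miquel}). Manecke and Sanyal \cite{MS} studied inscribability with a prescribed normal fan. Here no fan is prescribed, and we exclude all convex realizations. As far as we know, no irreducible type of rank greater than three had been decided apart from $A$, $B$ and $C$. (The inscribed Coxeter-associahedra of type $D$ in \cite{RZ} are different polytopes.)

Section~\ref{sec:results} recalls the background and states the results. Section~\ref{sec:outline} reduces the obstruction to Propositions~\ref{pr:apex}, \ref{pr:glue} and~\ref{pr:period}, which are proved in Sections~\ref{sec:apex}, \ref{sec:glue} and~\ref{sec:period}. Section~\ref{sec:AB} contains a short proof of the two known positive cases.

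\section{Main results}\label{sec:results}

Let $\Phi$ be a finite crystallographic root system of rank $n$. Its cluster complex was defined by Fomin and Zelevinsky \cite{FZ}. Chapoton, Fomin and Zelevinsky \cite{CFZ} proved that it is dual to a simple $n$-polytope, the \emph{generalized associahedron} $P(\Phi)$. We need the following facts; see \cite[Section~3]{FZ} and \cite[Section~4]{CFZ}.

Deleting nodes from the Dynkin diagram gives a root system whose generalized associahedron is a face of $P(\Phi)$. In the classical types the facets are labeled as follows, and a set of facets has a common vertex exactly when no two labels cross.
\begin{itemize}
\item Type $A_n$: the diagonals of an $(n+3)$-gon. We call $P(A_n)$ the \emph{associahedron of} this polygon.
\item Types $B_n$, $C_n$: the diameters, and the centrally symmetric pairs of other diagonals, of a regular $(2n+2)$-gon.
\item Type $D_n$: the same for a regular $2n$-gon, except that each diameter comes in two colors. Two diameters cross only if they differ in both color and position.
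\end{itemize}

\begin{theorem}\label{th:main}
Let $\Phi$ be irreducible of rank $n\ge5$. Then $P(\Phi)$ is inscribable if and only if $\Phi$ has type $A_n$, $B_n$ or $C_n$.
\end{theorem}

The obstruction involves only the facets around one vertex. A \emph{wheel} in a simple $5$-polytope consists of facets $r_s$ ($s\in\ZZ$) and $d_{ij}$ ($i,j\in\ZZ$, $2\le j-i\le5$) with two properties:
\begin{enumerate}
\item $r_{s+5}=r_s$ and $d_{i+5,j+5}=d_{ij}$;
\item each $r_s$ is combinatorially the associahedron of a heptagon with vertices $O,s,s+1,\dots,s+5$, the diagonal $Oj$ labeling $r_s\cap r_j$ and the diagonal $ij$ labeling $r_s\cap d_{ij}$.
\end{enumerate}
Each of the five facets $r_s$ is inscribable on its own.

\begin{theorem}\label{th:wheel}
A simple $5$-polytope that has a wheel is not inscribable.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{th:main}]
In type $D_5$, number the vertices of the decagon modulo $10$. Let $r_s$ and $d_{s,s+5}$ be the diameter $[s,s+5]$ in the first and the second color. For $j-i\le4$, let $d_{ij}$ be the pair containing $[i,j]$. This is a wheel, so $P(D_5)$ is not inscribable. The diagrams $D_n$ ($n\ge5$), $E_6$, $E_7$, $E_8$ all contain $D_5$, and faces of inscribed polytopes are inscribed. For types $A$, $B$, $C$, see Section~\ref{sec:AB}.
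\end{proof}

\begin{corollary}
The halohedron of dimension $n\ge5$ is not inscribable.
\end{corollary}

\begin{proof}
By \cite{DHV}, the facets are labeled by the nodes of an $n$-cycle (square tubes) and by its nonempty connected sets of nodes (round tubes). Facets meet exactly when their labels are pairwise compatible. Two round tubes are compatible if they are nested, or disjoint and nonadjacent. A square tube is compatible with everything except the round tubes containing it. The facet of a one-node round tube is a halohedron of dimension $n-1$, so we may take $n=5$. The square tubes $r_s=s$ and the round tubes $d_{ij}=\{i+1,\dots,j-1\}$ then form a wheel.
\end{proof}

\begin{remark}
Section~\ref{sec:AB} applies in every rank, and $P(G_2)$ is a polygon. Thus $D_4$ and $F_4$ are the only irreducible crystallographic types that we leave undecided.
\end{remark}

\section{Proof of Theorem~\ref{th:wheel} (outline)}\label{sec:outline}

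\subsection{Polygons and prisms}
We replace an inscribed polytope by the cone over it, in a vector space $V$. Vertices become vectors. Facets become linear functionals that are nonnegative on the cone, and a facet and its functional have the same name. The sphere becomes a quadratic form $Q$ that vanishes at the vertices. Its polar form $B(u,v)=Q(u+v)-Q(u)-Q(v)$ is positive on every pair of distinct vertices. Points, lines and planes are understood projectively, and $\propto$ denotes proportionality.

An \emph{apex} of a quadrilateral is a point where the lines of two opposite sides meet.

\begin{lemma}\label{lem:polygon}
{\rm(a)} On the plane of a quadrilateral face with consecutive sides $\ell_1,\dots,\ell_4$, we have $Q=\kappa\ell_1\ell_3+\kappa'\ell_2\ell_4$ with $\kappa,\kappa'>0$. In particular, the two apexes are $B$-orthogonal.

{\rm(b)} Let $\ell,\ell'$ be the sides of a pentagonal face at a vertex $v$. On its plane there is a unique expression
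\[
Q=\ell m+\ell'm'-w\,\ell\ell',\qquad w\in\RR,
\]
in which $m$ is a multiple of the other side adjacent to $\ell'$, and $m'$ is a multiple of the other side adjacent to $\ell$. Both multiples are positive, and $w>0$.
\end{lemma}

\begin{proof}
The products in (a) are a basis for the conics through the four vertices. The products in (b), formed from the sides, are a basis for the conics through $v$ and its two neighbors. Restricting to edges gives the signs of $\kappa,\kappa',m,m'$. At either remaining vertex of the pentagon one of $m,m'$ vanishes, and $Q=0$ gives $w>0$.
\end{proof}

We call $w$ the \emph{weight} of the pentagon at $v$. It depends on the scaling of $\ell$ and~$\ell'$.

\begin{lemma}\label{lem:prism}
In an inscribed combinatorial prism over a pentagon, the lines of the five lateral edges are concurrent.
\end{lemma}

\begin{proof}
Let $t,t'$ be the two bases. By Lemma~\ref{lem:polygon}(a), $Q=\kappa tt'$ on all five lines, with the same $\kappa$. The quadric $Q-\kappa tt'=0$ meets a base plane in a smooth conic, so it has rank $3$ or $4$. Consecutive lateral lines are coplanar. In rank $4$ they would belong to opposite rulings, which is impossible around an odd cycle. So the quadric is a cone, and all its lines pass through its vertex.
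\end{proof}

We call the common point the \emph{tip} of the prism. All lateral facets vanish at the tip, and neither base does. The tip is one apex of each lateral face. The other apex lies on the line $t=t'=0$, which we call the \emph{axis}.

\subsection{The three-dimensional associahedron}
Consider an inscribed associahedron of the hexagon $O01234$. Its facets are $r_1,r_2,r_3$, for the diagonals $Oj$, and the $d_{ij}$. Its quadrilaterals $r_2,d_{03},d_{14}$ have the following six apexes:
\[
\begin{array}{ll@{\qquad}ll}
f: & d_{02}=d_{13}=d_{03}=0, & f': & d_{13}=d_{24}=d_{14}=0,\\
g: & r_2=r_3=d_{24}=0, & g': & r_1=r_2=d_{02}=0,\\
p: & r_3=d_{03}=d_{04}=0, & p': & r_1=d_{14}=d_{04}=0.
\end{array}
\]
For $i<j<k<l$, let $w_{ijkl}$ be the weight of the pentagonal face $Oijkl$ at its vertex $r_j=r_k=0$.

\begin{proposition}\label{pr:apex}
The apexes can be represented by vectors so that, with $y=f+f'$ and $o=f+f'+g+g'+p+p'$, the following hold.
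\begin{itemize}
\item[(a)] $r_3(f)=w_{0123}$, $r_1(f')=w_{1234}$, and $(r_1,r_2,r_3)(y)=(w_{0234},w_{0134},w_{0124})$.
\item[(b)] $r_2(o)=d_{03}(o)=d_{14}(o)=0$.
\item[(c)] We have
\begin{align*}
r_1(y)&=r_1(g+p), & d_{24}(f+g')&=d_{24}(p+p'),\\
r_3(y)&=r_3(g'+p'), & d_{02}(f'+g)&=d_{02}(p+p'),\\
d_{13}(g+p)&=d_{13}(g'+p'), & d_{04}(f+g')&=d_{04}(f'+g).
\end{align*}
\item[(d)] The numbers $d_{04}(f)$, $d_{04}(f')$, $d_{02}(g)$, $d_{24}(g')$ are negative.
\end{itemize}
\end{proposition}

We always use these representatives. Rescaling $r_1,r_2,r_3$ multiplies them by a common positive factor. If a functional $h$ vanishes at $g,g',p,p'$, then (b) and (c) give
\begin{equation}\label{eq:o}
h(o)=h(y),\qquad r_1(o)=2r_1(y),\qquad r_2(o)=0,\qquad r_3(o)=2r_3(y).
\end{equation}

\subsection{Coordinates for a wheel}
Suppose from now on that an inscribed simple $5$-polytope has a wheel. This hypothesis is preserved by translating or reversing the indices, so every statement below has translated and reversed versions.

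The five facets $r_s$ meet in a vertex $Z$. The face $r_{s-1}=r_{s+1}=0$ is a pentagonal prism with bases $r_s$ and $d_{s-1,s+1}$. Let $e_s$ be its tip, scaled so that $r_s(e_s)=1$. The other four $r_t$ vanish at $e_s$, so $Z,e_0,\dots,e_4$ is a basis of $V$. Write the dual basis as $h,r_0,\dots,r_4$. Since lateral facets vanish at the tip,
\begin{equation}\label{eq:local}
d_{ij}\ \text{is a linear combination of}\ h,r_i,r_{i+1},\dots,r_j.
\end{equation}

Let $\Pi_s$ be the pentagonal face in the plane spanned by $Z,e_s,e_{s+1}$. Then $\Pi_1$ is a base of the prism $r_0=r_3=0$. The points $e_1,e_2$ are the second apexes of two lateral faces of this prism, so they span its axis. On the plane of $\Pi_1$, the other base $d_{35}$ is therefore a positive multiple of $h$. Thus
\begin{equation}\label{eq:hpos}
h>0\ \text{at all vertices of}\ \Pi_s.
\end{equation}

Let $p_1$ be the apex of the lateral face $r_0=r_3=d_{03}=0$ that lies on this axis. It is the tip of the prisms $r_0=d_{03}=0$ and $r_3=d_{03}=0$. It is also the tip of the prism $r_4=d_{03}=0$, which shares a lateral face with each of them. Translating, we obtain points $p_s$ on the lines $e_se_{s+1}$.

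The face $H_s=\{r_s=r_{s+4}=0\}$ is the associahedron of the hexagon $O,s,\dots,s+4$. In $H_0$ the apexes $g,g',p,p'$ are proportional to $e_1,e_3,p_1,p_2$. Hence (\ref{eq:o}) holds in $H_0$.

\subsection{Flat strings and the end of the proof}
A \emph{string} on an interval $I\subseteq\ZZ$ is a family of real numbers $\xi=(\xi_\infty;\ \xi_s,\ s\in I)$. By (\ref{eq:local}) we can evaluate $d_{ij}$ on $\xi$ whenever $i,j\in I$ and $j-i\le4$, by substituting $\xi_\infty$ for $h$ and $\xi_s$ for $r_s$ ($i\le s\le j$). Call $\xi$ \emph{flat} if all these values are zero. Let $\Lambda(I)$ be the space of flat strings, and put $\Lambda=\Lambda(\ZZ)$.

If $I$ has four or five elements, then $\dim\Lambda(I)=2$, and the entries at the two ends of $I$ are coordinates on $\Lambda(I)$. Indeed, for $I=[0,3]$ there are three equations in five unknowns. A solution with $\xi_0=\xi_3=0$ lies on three consecutive side lines of $\Pi_1$, so it is zero. For $I=[0,4]$, the tips of the prisms $r_0=d_{04}=0$ and $r_4=d_{04}=0$ are independent solutions. A solution with $\xi_0=\xi_4=0$ is a multiple of $f$, so it is zero because $d_{04}(f)\ne0$.

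The apexes $f$ and $f'$ of $H_s$ define flat strings on $[s,s+3]$ and $[s+1,s+4]$, respectively.

\begin{proposition}\label{pr:glue}
{\rm(a)} No $p_s$ is proportional to $e_s$ or to $e_{s+1}$.

{\rm(b)} A flat string on an interval of four or five elements extends uniquely to an element of $\Lambda$.

{\rm(c)} Let $y^{(s)}\in\Lambda$ be the sum of the extensions of the apexes $f$ and $f'$ of $H_s$. Then all the $y^{(s)}$ are proportional.
\end{proposition}

\begin{proposition}\label{pr:period}
Statements {\rm(a)--(c)} of Proposition~\ref{pr:glue} cannot all hold.
\end{proposition}

The two propositions together show that no inscribed wheel exists, which is Theorem~\ref{th:wheel}.

\section{Proof of Proposition~\ref{pr:apex}}\label{sec:apex}

We rename the facets to display their symmetry:
\begin{gather*}
(n_1,n_2,n_3)=(r_1,d_{13},r_3),\qquad (s_1,s_2,s_3)=(d_{24},d_{04},d_{02}),\\
(c_1,c_2,c_3)=(d_{03},r_2,d_{14}).
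\end{gather*}
Throughout, $\{i,j,k\}=\{1,2,3\}$. The pentagons $n_i$ meet in a vertex $N$, and the pentagons $s_i$ meet in a vertex $S$. The quadrilateral $c_i$ has consecutive sides $n_j,n_k,s_k,s_j$. Let $v_{jk}$ be the vertex $n_j=s_j=c_k=0$. We are free to rescale the facets, and we take $n_i(S)=s_i(N)=1$.

\subsection{Linear relations}
By Lemma~\ref{lem:polygon}(a) there are functionals $t_i$ such that
\begin{equation}\label{eq:miquel}
Q=\kappa_{jk}n_js_k+\kappa_{kj}n_ks_j+c_it_i.
\end{equation}
Hence $t_i$ vanishes at $N,S,v_{jk},v_{kj}$. Moreover
\[
B_j:=B(v_{jk},v_{ji})=c_k(v_{ji})\,t_k(v_{jk}),
\]
so $t_k(v_{jk})>0$.

The $t_i$ and the differences $n_j-n_k$ descend to the two-dimensional quotient by the span of $N$ and $S$. There $v_{jk}$ and $v_{kj}$ both lie in the kernel of $t_i$. They point in opposite directions, because $n_j-n_k$ has opposite signs on them. Hence $t_j(v_{jk})<0$, and the linear relation among $t_1,t_2,t_3$ has positive coefficients. Rescale the $c_i$ and the $v_{jk}$ so that
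\[
t_1+t_2+t_3=0,\qquad (t_i,t_j,t_k)(v_{jk})=(0,-1,1).
\]
Define positive numbers
\[
\delta_{jk}=n_i(v_{jk}),\qquad \delta^*_{jk}=s_i(v_{jk}),\qquad S_i=c_i(S),\qquad N_i=c_i(N).
\]
Then
\begin{align}
n_j-n_k&=\delta_{ji}t_j-\delta_{ki}t_k,\label{eq:n}\\
c_i&=S_in_k+N_is_k+B_kt_j,\label{eq:c}\\
B_k&=\delta_{ji}S_i+\delta^*_{ji}N_i.\label{eq:B}
\end{align}
To check (\ref{eq:n}), evaluate at $N,S,v_{ji},v_{ki}$. To check (\ref{eq:c}), evaluate at $N,S,v_{ki},v_{kj}$. Equation (\ref{eq:B}) is (\ref{eq:c}) evaluated at $v_{ji}$.

Put $D=\delta_{ij}\delta_{jk}+\delta_{ik}\delta_{kj}+\delta_{jk}\delta_{kj}>0$. By (\ref{eq:n}),
\[
(n_i-n_j)\wedge(n_i-n_k)=D\,t_i\wedge t_j.
\]
Both wedge products are alternating in $i,j,k$, so $D$ does not depend on the order of the indices. Again by (\ref{eq:n}),
\begin{equation}\label{eq:R}
\pi_in_i=Dt_i+\delta_{kj}n_j+\delta_{jk}n_k,\qquad\text{where }\pi_i=\delta_{jk}+\delta_{kj}.
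\end{equation}

\subsection{Weights}
Restrict (\ref{eq:miquel}) to $n_k=0$ and eliminate $t_i$ by (\ref{eq:R}). Likewise, restrict it to $s_k=0$ and eliminate $t_i$ by (\ref{eq:c}). This gives two weights:
\begin{equation}\label{eq:weights}
\begin{aligned}
&W_k:=\delta_{kj}/D &&\text{for the pentagon $n_k$ at $n_j=c_i=0$},\\
&S_j/B_k &&\text{for the pentagon $s_k$ at $n_k=c_i=0$}.
\end{aligned}
\end{equation}

On the plane $n_i=0$, write $Q=n_jM_j+n_kM_k-wn_jn_k$ with $M_j\propto c_j$ and $M_k\propto c_k$. Here $w$ is the weight of $n_i$ at $N$. On the line $n_i=n_k=0$ we have $Q=c_jt_j=\pi_jc_jn_j/D$, so $M_j=\pi_jc_j/D$. At $v_{ik}$ we have $M_j=wn_k$ and $c_j=B_i$, and (\ref{eq:R}) for the index $j$ gives $n_k=\pi_j$. Therefore
\begin{equation}\label{eq:wN}
w=B_i/D.
\end{equation}
On the same plane $t_i=-W_kn_j-W_jn_k$, so (\ref{eq:miquel}) reads
\[
Q=n_j(\kappa_{jk}s_k-W_kc_i)+n_k(\kappa_{kj}s_j-W_jc_i).
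\]
Comparing the two expressions, we find numbers $\sigma_j,\sigma_k$ with $\sigma_j+\sigma_k=w$ such that, on this plane,
\begin{equation}\label{eq:M}
M_j=\kappa_{jk}s_k-W_kc_i+\sigma_kn_k,\qquad M_k=\kappa_{kj}s_j-W_jc_i+\sigma_jn_j.
\end{equation}

\subsection{The apexes}
Let $a_{ik}$ be the apex $n_i=s_k=c_j=0$, scaled so that
\begin{equation}\label{eq:norm}
n_k(a_{ik})=B_jB_k\delta_{kj}=DB_jB_k\cdot W_k.
\end{equation}
At this vector, (\ref{eq:c}) gives $t_i=-B_j\delta_{kj}S_j$. Then (\ref{eq:n}) and (\ref{eq:B}) give $t_k=B_j\delta^*_{ij}N_j$, and (\ref{eq:c}) gives
\begin{equation}\label{eq:south}
s_i(a_{ik})=-B_iB_j\delta^*_{ij}.
\end{equation}
Compare this with (\ref{eq:norm}): exchanging the roles of $N$ and $S$ produces the same six vectors, with their signs reversed.

Put $y_i=a_{ij}+a_{ik}$ and $y_i^*=a_{ji}+a_{ki}$. By (\ref{eq:R}),
\[
n_j(a_{ik})=DB_jS_j-B_jB_k\delta_{jk}=DB_jS_j-n_j(a_{ij}).
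\]
By (\ref{eq:M}), $c_i(a_{ik})=DB_jB_k\sigma_k$. Hence
\begin{equation}\label{eq:y}
n_j(y_i)=DB_jS_j=DB_jB_k\cdot\frac{S_j}{B_k},\qquad c_i(y_i)=DB_jB_k\cdot w=B_1B_2B_3.
\end{equation}
In particular $n_j(y_i)=n_j(y_k)$. Exchanging $N$ and $S$ gives $s_j(y_i^*)=s_j(y_k^*)$ and $c_i(y_i^*)=-B_1B_2B_3$. Since $c_i$ vanishes at $a_{jk}$ and $a_{kj}$, it vanishes at the sum of all six apexes.

Now set
\[
(f,f',g,g',p,p')=(DB_1B_3)^{-1}(a_{23},a_{21},a_{31},a_{13},a_{32},a_{12}).
\]
We have just proved (b) and (c). Part (a) follows from (\ref{eq:weights}), (\ref{eq:wN}), (\ref{eq:norm}) and (\ref{eq:y}) with $i=2$. Part (d) follows from (\ref{eq:south}). \qed

\section{Proof of Proposition~\ref{pr:glue}}\label{sec:glue}

We work in the hyperplane $r_0=0$, which contains $H_0$ and $H_1$. The vectors of Proposition~\ref{pr:apex} are written $f,f',y,\dots$ for $H_0$, and $\bar f,\bar f',\bar y,\dots$ for $H_1$. The reversal $i\mapsto5-i$ exchanges $f$ with $\bar f'$, and $f'$ with $\bar f$. We identify $\Lambda([1,4])$ with
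\[
L=\{r_0=d_{13}=d_{24}=d_{14}=0\}.
\]
The vectors $f',\bar f$ form a basis of $L$. Their coordinates $(r_1,r_4)$ are $(w_{1234},0)$ and $(0,w_{1234})$.

\subsection{Two functionals}
Since $d_{13}(e_2)\ne0$, the functionals $h,r_1,r_3,r_4$ are coordinates on the subspace $r_0=d_{13}=0$. Write
\begin{align*}
d_{14}&=\gamma h+\gamma_1r_1+\gamma_2r_2+\gamma_3r_3+\gamma_4r_4,\\
d_{04}&=\alpha h+\alpha_1r_1+\alpha_3r_3+\alpha_4r_4\qquad\text{on }r_0=d_{13}=0.
\end{align*}
Evaluating at $Z$ gives $\gamma>0$. Evaluating at the vertex $r_1=d_{13}=0$ of $\Pi_1$ gives $\alpha>0$, by (\ref{eq:hpos}). Define
\[
E=\gamma h+2\gamma_1r_1+2\gamma_3r_3,\qquad
E'=\alpha h+2\alpha_1r_1+2\alpha_4r_4,\qquad
\varphi=\alpha_1r_1-\alpha_3r_3.
\]
Both $d_{14}(o)$ and $d_{14}(\bar o)$ vanish, so (\ref{eq:o}) gives
\begin{equation}\label{eq:E}
E(y)=0,\qquad (2d_{14}-E)(\bar y)=0.
\end{equation}
By Proposition~\ref{pr:apex}(c), the vector $g+p-g'-p'$ lies in $r_0=d_{13}=0$. Its coordinates $(h,r_1,r_3,r_4)$ are $(0,r_1(y),-r_3(y),0)$. Applying $d_{04}$ to it and using (c) once more, we get
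\begin{equation}\label{eq:phi}
\varphi(f)+\varphi(f')=d_{04}(f)-d_{04}(f').
\end{equation}

\begin{lemma}\label{lem:signs}
If $E'(f')=0$, then $h(f')>0$. If also $E(f')=0$, then $\gamma_1<0$ and $\gamma_3<0$.
\end{lemma}

\begin{proof}
We work on the plane of the pentagonal face $O0134$ of $H_0$. There $E'=d_{04}+\varphi$. By hypothesis and (\ref{eq:phi}),
\begin{equation}\label{eq:ff}
\begin{aligned}
d_{04}+\varphi&=\alpha h+2\alpha_1r_1\quad\text{vanishes at }f',\\
d_{04}-\varphi&=\alpha h+2\alpha_3r_3\quad\text{vanishes at }f.
\end{aligned}
\end{equation}
Let $v_1,v_2,v_3,v_4$ be the consecutive vertices $r_3\cap d_{03}$, $d_{03}\cap d_{04}$, $d_{04}\cap d_{14}$, $d_{14}\cap r_1$. Since $r_3(f)>0>d_{04}(f)$, the vertex $v_2$ is a positive combination of $v_1$ and $f$. The functional $d_{04}-\varphi$ is positive at $v_1$ by (\ref{eq:hpos}), so it is positive at $v_2$. Thus $\varphi(v_2)<0$. In the same way $\varphi(v_3)>0$.

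By convexity, $r_1/r_3$ is larger at $v_2$ than at $v_3$. These inequalities force $\alpha_1<0$ and then $\alpha_3<0$. Now (\ref{eq:ff}) gives $h(f')>0$.

Suppose that $E(f')=0$ as well. Then $E(f)=0$ by (\ref{eq:E}). Write $\gamma_i/\gamma=\beta_i\alpha_i/\alpha$ for $i=1,3$. By (\ref{eq:ff}), the equation $E(f)=0$ becomes
\[
\beta_1\,d_{04}(f)=(1-\beta_1-\beta_3)\,\alpha_3r_3(f).
\]
So $\beta_1$ has the same sign as $1-\beta_1-\beta_3$. The equation $E(f')=0$ gives the same for $\beta_3$. These three numbers sum to $1$, so all are positive. Hence $\gamma_1,\gamma_3<0$.
\end{proof}

\subsection{One facet of the wheel}
Let $F$ and $F'$ be the tips of the prisms $r_0=d_{04}=0$ and $r_0=d_{15}=0$, scaled so that $r_4(F)=r_1(F')=1$. Both lie in $L$. The equations defining $f$ and $\bar f'$ show that
\[
F=e_4+\lambda f,\qquad F'=e_1+\bar\lambda\bar f'
\]
for some real $\lambda,\bar\lambda$. Define nonzero vectors of $L$ by
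\[
Y=F+\lambda f'=e_4+\lambda y,\qquad \bar Y=F'+\bar\lambda\bar f=e_1+\bar\lambda\bar y.
\]

\begin{lemma}\label{lem:facet}
Assume that $p_2$ is proportional to neither $p_1$ nor $p_3$. Then:
\begin{itemize}
\item[(i)] $\lambda\ne0$ and $\bar\lambda\ne0$;
\item[(ii)] $Y\propto\bar Y$;
\item[(iii)] $p_1$ is not proportional to $e_1$, and $p_3$ is not proportional to $e_4$.
\end{itemize}
\end{lemma}

\begin{proof}
We first show that
\begin{equation}\label{eq:kill}
E\ \text{and}\ E'\ \text{both vanish at}\ Y\ \text{and at}\ \bar Y.
\end{equation}
For $E$ this follows from (\ref{eq:E}), since $E(e_4)=(2d_{14}-E)(e_1)=d_{14}(\bar Y)=0$. Next, $d_{04}(F)=0$ gives $\alpha_4=-\lambda d_{04}(f)$. So $E'(Y)=2\alpha_4+\lambda(d_{04}+\varphi)(y)=0$ by (\ref{eq:phi}).

For $E'(\bar Y)$ we use a third face, $G=\{r_0=d_{13}=0\}$. It is the associahedron of the hexagon $O01345$, and we mark its vectors with the subscript $G$. Its apexes are located as follows:
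\begin{itemize}
\item $f_G\propto F$, $f'_G\propto F'$, and $g'_G\propto e_4$;
\item $g_G$ lies on the axis $e_1e_2$ of the prism $r_0=r_3=0$;
\item $p_G$ lies on the axis of the prism $r_0=d_{04}=0$, as do $p_1$ and $p_2$;
\item $p'_G$ lies on the axis of the prism $r_0=d_{15}=0$, as do $p_2$ and $p_3$.
\end{itemize}
By our assumption, the last two axes are spanned by $p_1,p_2$ and by $p_2,p_3$, so $h$ vanishes on them. Therefore (\ref{eq:o}) holds in $G$, with $r_1,r_3,r_4$ in place of $r_1,r_2,r_3$. It gives $E'(y_G)=d_{04}(o_G)=0$.

Proposition~\ref{pr:apex}(a), applied to $G$, $H_0$ and $H_1$, gives
\[
y_G=w_{0134}F+w_{1345}F'=r_2(f+f')\,F+r_2(\bar f+\bar f')\,F'.
\]
Consequently
\[
y_G-r_2(f)Y-r_2(\bar f')\bar Y=\bigl[r_2(f')F-r_2(F)f'\bigr]+\bigl[r_2(\bar f)F'-r_2(F')\bar f\bigr].
\]
In $L$ we have $F\equiv\bar f/w_{1234}$ modulo $f'$, and $F'\equiv f'/w_{1234}$ modulo $\bar f$. So the two brackets cancel. As $r_2(\bar f')=w_{2345}$, we obtain
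\begin{equation}\label{eq:yG}
y_G=r_2(f)\,Y+w_{2345}\,\bar Y.
\end{equation}
Hence $E'(\bar Y)=0$, and (\ref{eq:kill}) is proved.

(i) If $\bar\lambda=0$, then $\bar Y=e_1$ lies in $L$ and has $r_4=0$, so $f'\propto e_1$. Then $E'(f')=0=h(f')$, contrary to Lemma~\ref{lem:signs}. By reversal, $\lambda\ne0$.

(ii) Suppose that $Y$ and $\bar Y$ span $L$. Then $E$ and $E'$ vanish on $L$. Lemma~\ref{lem:signs} gives $\gamma_1,\gamma_3<0$ and $h(f')>0$. By reversal, also $\gamma_2<0$.

In $\Pi_2$, let $u$ be the vertex $d_{13}\cap d_{14}$ and $u'$ the vertex $d_{14}\cap d_{24}$. The vector $m=f'-r_1(f')e_1$ lies in the plane of $\Pi_2$, on the line $d_{24}=0$. It satisfies
\[
h(m)>0,\qquad d_{14}(m)=-\gamma_1r_1(f')>0,\qquad (\gamma h+2\gamma_2r_2)(m)=(2d_{14}-E)(f')=0.
\]
Thus $r_2(m)>0$ as well, and $m$ is a positive combination of $u'$ and the vertex $d_{24}\cap r_2$. At the latter vertex $\gamma h+2\gamma_2r_2$ is positive, so it is negative at $u'$. Since $d_{14}(u')=0$, this says that $r_2/r_3>\gamma_3/\gamma_2$ at $u'$. By reversal, $r_2/r_3<\gamma_3/\gamma_2$ at $u$. But the sides of $\Pi_2$ come in the order $r_3,d_{13},d_{14},d_{24},r_2$, so $r_2/r_3$ is larger at $u$ than at $u'$. This is a contradiction.

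(iii) Suppose that $p_1\propto e_1$. Then $d_{03}(e_1)=0$, and $g+p=r_1(y)e_1$. By (\ref{eq:o}),
\[
m':=\tfrac12o-(g+p)=\tfrac12h(y)Z+r_3(y)e_3.
\]
Proposition~\ref{pr:apex}(b),(c) gives $d_{03}(m')=d_{13}(m')=0$. By (ii) and (\ref{eq:yG}), $y_G$ is a multiple of $e_4+\lambda y$. Using (\ref{eq:o}) in $G$ and comparing the coordinates $h,r_1,r_3,r_4$, we see that $y_G-\frac12o_G$ is a multiple of $m'$. So $d_{03}$ vanishes on it. On the other hand, Proposition~\ref{pr:apex}(c),(d) for $G$ gives
\[
d_{03}\bigl(y_G-\tfrac12o_G\bigr)=d_{03}(f'_G)-d_{03}(f'_G+g_G)>0.
\]
This contradiction proves the first claim, and the second follows by reversal.
\end{proof}

\subsection{All five facets}
Call an index $s$ \emph{bad} if $p_{s-1}\propto p_s$. Both points then coincide with $e_s$, so two consecutive indices cannot both be bad. If $1$ is bad, then the conclusion of Lemma~\ref{lem:facet}(iii) fails. So $2$ or $3$ is bad, and it must be $3$. Repeating the argument shows that $5$ and $7$ are bad, which is impossible since $7\equiv2\pmod5$. Hence no index is bad, and Lemma~\ref{lem:facet} holds together with all its translates.

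Part (a) of the proposition now follows from (iii). The kernel of the restriction $\Lambda([0,4])\to\Lambda([0,3])$ consists of the multiples of $F$ that are also multiples of $e_4$. It is zero by (i). The same holds at the other end of the interval. All these spaces have dimension $2$, so the restrictions are bijective, which gives (b). Finally, $Y$ and $\bar Y$ are the restrictions of $\lambda y^{(0)}$ and $\bar\lambda y^{(1)}$ to $[1,4]$. So (c) follows from (i) and (ii). \qed

\section{Proof of Proposition~\ref{pr:period}}\label{sec:period}

\subsection{Normalization}
Assume (a)--(c). The entries of $y^{(s)}$ at $s+1,s+2,s+3$ are weights, so they are positive. Hence $y:=y^{(0)}$ has $y_s>0$ for all $s\in\ZZ$. Shifting the indices by $5$ preserves $\Lambda$ and takes $y^{(5)}$ to $y^{(0)}$. So there is $\mu>0$ with
\[
y_{s+5}=\mu y_s,\qquad y_\infty=\mu y_\infty.
\]
For every $s\in\ZZ$, replace $r_s$ by $r_s/y_s$ and $e_s$ by $y_se_s$, and rescale the entries of all strings accordingly. Now $y_s=1$, $r_{s+5}=r_s/\mu$ and $e_{s+5}=\mu e_s$. Let $w_s$ be the weight of $\Pi_s$ at $Z$, so that $w_{s+5}=\mu^2w_s$.

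Complete $y$ to a basis $y,z$ of $\Lambda$. The apexes $f,f'$ of $H_0$ extend to multiples of $z-z_0y$ and $z_4y-z$. Their sum is proportional to $y$, so the two multipliers are equal. Proposition~\ref{pr:apex}(a) then gives $w_1/(z_3-z_0)=w_2/(z_4-z_1)$. After rescaling $z$, we therefore have
\begin{equation}\label{eq:w}
w_s=z_{s+2}-z_{s-1}>0\qquad(s\in\ZZ).
\end{equation}
The shifted string $(z_\infty;\mu z_{s+5})$ is a combination of $y$ and $z$. By (\ref{eq:w}) it equals $\mu^3z+\mu\nu y$ for some $\nu$. That is,
\begin{equation}\label{eq:shift}
z_{s+5}=\mu^2z_s+\nu,\qquad z_\infty=\mu^3z_\infty+\mu\nu y_\infty.
\end{equation}

Let
\[
A_s=c_sh+b_s^-r_{s-1}-a_sr_s+b_s^+r_{s+1}
\]
be the positive multiple of $d_{s-1,s+1}$ for which $Q=r_sA_s$ on the line $Ze_s$. Then $c_s>0$, $a_s\ne0$ and $A_{s+5}=\mu A_s$. Applying Lemma~\ref{lem:polygon} to the ten $2$-faces at $Z$ gives
\begin{equation}\label{eq:Q}
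Q=\sum_{s=0}^4\,(r_sA_s-w_sr_sr_{s+1}).
\end{equation}
For $\xi\in\Lambda$ put
\[
\Psi_s(\xi)=(b^+_{s-1}-w_{s-1})\xi_{s-1}-a_s\xi_s+(b^-_{s+1}-w_s)\xi_{s+1}.
\]
By (\ref{eq:Q}), $\Psi_s(\xi)=B(v,e_s)$ for every vector $v$ whose coordinates $h,r_{s-1},r_s,r_{s+1}$ agree with $\xi$.

Put $u_i=d_{03}(e_i)$. Then $p_1\propto u_2e_1-u_1e_2$, and $u_1u_2\ne0$ by (a). By Lemma~\ref{lem:polygon}(a), $p_1$ is orthogonal to the apex $f$ of $H_0$ and to the apex $f'$ of $H_{-1}$. These two span $\Lambda([0,3])$. Hence
\begin{equation}\label{eq:Psi}
u_2\Psi_1=u_1\Psi_2.
\end{equation}
Translating, we see that any two of the $\Psi_s$ differ by a nonzero factor.

\subsection{The case $\mu=1$}
Here $3\nu=w_0+\dots+w_4>0$, so $y_\infty=0$ by (\ref{eq:shift}). Then every $A_s$ vanishes at $v=e_0+\dots+e_4$, and
\[
\sum_{s=0}^4\Psi_s(y)=2Q(v)=-6\nu\ne0.
\]
So $\Psi_s(y)\ne0$ for some $s$. But $\Psi_{s+5}(y)=\Psi_s(y)$ and $\Psi_{s+5}(z)=\Psi_s(z)+\nu\Psi_s(y)$. Thus $\Psi_{s+5}$ is not a multiple of $\Psi_s$, a contradiction.

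\subsection{The case $\mu\ne1$}
Here $y_\infty=z_\infty=0$. Adding a multiple of $y$ to $z$, we may assume that $\nu=0$. Then $\mu^6z_s=z_{s+15}>z_s$, so $z_s\ne0$. Put
\[
\Delta_s=z_{s+1}-z_s,\qquad T_s=z_{s+1}-z_{s-1}.
\]
The equations $A_s(y)=A_s(z)=0$ give
\begin{equation}\label{eq:ab}
a_s=b_s^++b_s^-,\qquad b_s^+\Delta_s=b_s^-\Delta_{s-1},\qquad b_s^+T_s=a_s\Delta_{s-1},\qquad b_s^-T_s=a_s\Delta_s.
\end{equation}

By (\ref{eq:o}), the vector $o$ of $H_0$ is a nonzero multiple of $e_1+e_3$, so $u_1+u_3=0$. Then $d_{03}(y)=0$ gives $u_0+u_2=0$, and $d_{03}(z)=0$ gives $u_1T_2=u_2T_1$. If one $T_s$ vanished, all would, contrary to (\ref{eq:w}). Therefore $p_1\propto T_2e_1-T_1e_2$. By (\ref{eq:Psi}), the functional $\psi=\Psi_s/T_s$ does not depend on $s$.

Put $J_s=b^-_{s+1}-b^+_s$. Evaluate $\Psi_1$ at $z-z_0y$ using $A_1=0$, and evaluate $\Psi_2$ at $z-z_3y$ using $A_2=0$. This gives
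\[
\psi(z-z_0y)=J_1-w_1,\qquad \psi(z-z_3y)=J_1+w_1.
\]
By (\ref{eq:w}), $\psi(y)=-2$ and $J_s=\psi(z)+z_{s-1}+z_{s+2}$. Since $J_{s+5}=\mu^2J_s$, we have $\psi(z)=0$.

By (\ref{eq:ab}), the sequence $b_s^+\Delta_s$ has successive differences $J_s\Delta_s=(z_{s-1}+z_{s+2})\Delta_s$. So does the sequence $z_s^2+\Delta_{s-1}\Delta_s$. Both are multiplied by $\mu^4\ne1$ under $s\mapsto s+5$, so they are equal. In particular $\Delta_s\ne0$, and
\begin{equation}\label{eq:b}
b_s^+=\frac{z_s^2}{\Delta_s}+\Delta_{s-1},\qquad b_s^-=\frac{z_s^2}{\Delta_{s-1}}+\Delta_s.
\end{equation}

It remains to compare the constants $c_s$. On the plane of $\Pi_1$ we have $Q=r_1A_1+r_2A_2-w_1r_1r_2$. So $A_1$ and $A_2-w_1r_1$ both vanish at the vertex $d_{02}\cap d_{03}$. They are independent, since only the second vanishes at $r_1\cap d_{13}$. On this plane, $d_{03}$ is therefore proportional to $A_2-w_1r_1+\theta A_1$ for some $\theta$. At $T_2e_1-T_1e_2$ we have $A_1=-a_1w_1$ and $A_2=a_2w_1$ by (\ref{eq:ab}). Hence $\theta=(a_2-T_2)/a_1$.

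At the vertex $d_{03}\cap d_{13}$ we have $A_2=0$ and $A_1=w_1r_2$, and so $r_1=\theta r_2$. Take the multiple $v$ of this vertex with $r_1=a_2-T_2$ and $r_2=a_1$. By (\ref{eq:ab}) and (\ref{eq:b}), the equations $A_2=0$ and $A_1=w_1r_2$ become
\begin{align*}
\frac{c_2}{a_2}\,h(v)&=a_1-b_2^-+\Delta_2=b_1^--J_1+\Delta_2=\frac{z_0^2}{\Delta_0},\\
\frac{c_1}{a_1}\,h(v)&=a_2-b_1^++\Delta_0=b_2^++J_1+\Delta_0=\frac{z_3^2}{\Delta_2}.
\end{align*}
It follows that the nonzero number
\[
K_s=\frac{c_s}{a_s}\cdot\frac{(z_{s-1}z_sz_{s+1})^2}{\Delta_{s-1}\Delta_s}
\]
does not depend on $s$. Under $s\mapsto s+5$, however, $c_s$ is multiplied by $\mu$, while $a_s$, $z_s$ and $\Delta_s$ are multiplied by $\mu^2$. So $K_{s+5}=\mu^7K_s$, which forces $\mu=1$. This contradiction completes the proof. \qed

\section{Types $A$, $B$ and $C$}\label{sec:AB}

Inscribability is due to Reiner and Ziegler \cite{RZ} in type $A$, and to Ziegler in types $B$ and $C$ (see \cite[Section~3]{CZ}). Since the latter result is unpublished, we include a proof that covers both. As in \cite{RZ}, we start from a secondary polytope.

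Let $\theta_j=(2j-1)\pi/m$ and $P_j=(\cos\theta_j,\sin\theta_j)$ for $1\le j\le m$. Put $s_{ij}=\sin(\theta_j-\theta_i)$, and let $\varepsilon_1,\dots,\varepsilon_m$ be the standard basis of $\RR^m$. For a triangulation $T$ of the polygon $P_1\cdots P_m$, set
\[
\phi_T=\sum_{\{i<j<k\}\in T}(s_{ij}+s_{jk}-s_{ik})(\varepsilon_i+\varepsilon_j+\varepsilon_k).
\]
By \cite[Chapter~7]{GKZ}, the $\phi_T$ are the vertices of a realization $\Sigma$ of the associahedron of the $m$-gon. Its affine hull is parallel to
\[
U=\Bigl\{x\in\RR^m:\ \sum x_j=0,\ \sum x_jP_j=0\Bigr\}.
\]

Consider the symmetric form $\langle x,x'\rangle=-\sum_{a,b}x_ax'_b\sin|\theta_a-\theta_b|$, and put
\[
\chi_x(\theta)=\tfrac12\sum_ax_a\sin|\theta-\theta_a|\qquad(0\le\theta\le2\pi).
\]
For $x\in U$, the function $\chi_x$ vanishes near both endpoints. The distribution $\chi_x''+\chi_x$ is the sum of the point masses $x_a$ at $\theta_a$. Hence $\int\chi_x=0$ and $\langle x,x\rangle=2\int\bigl((\chi_x')^2-\chi_x^2\bigr)$. By Wirtinger's inequality and its equality case, the form is positive definite on $U$.

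A sum of the form $\sum_{\{i<j<k\}\in T}(\omega_{ij}+\omega_{jk}-\omega_{ik})$ does not depend on $T$, because the diagonals cancel. Taking $\omega_{ij}=s_{ij}(\varepsilon_i+\varepsilon_j)$, we see that $\phi_T$ differs by a fixed vector from
\[
u_T=\sum_{\{i<j<k\}\in T}u_{ijk},\qquad u_{ijk}=s_{jk}\varepsilon_i-s_{ik}\varepsilon_j+s_{ij}\varepsilon_k.
\]
The vector $u_{ijk}$ is the linear dependence among $P_i,P_j,P_k$. On each of the three closed arcs cut out by these points, $\chi_{u_{ijk}}$ is a linear combination of $\cos\theta$ and $\sin\theta$. Any other triangle of $T$ has all its vertices on one of these arcs. So the summands of $u_T$ are pairwise orthogonal. Furthermore,
\[
\langle u_{ijk},u_{ijk}\rangle=2s_{ij}s_{jk}s_{ik}=\omega_{ij}+\omega_{jk}-\omega_{ik}
\quad\text{for }\omega_{ij}=\tfrac12\sin2(\theta_j-\theta_i).
\]
Hence $\langle u_T,u_T\rangle$ does not depend on $T$. The vertices of $\Sigma$ thus lie on an ellipsoid in its affine hull, and an affine map turns this ellipsoid into a sphere. This proves the claim in type $A$.

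For $m=2n+2$, the half-turn of the polygon acts linearly on $\Sigma$. The faces of the polytope of fixed points correspond to the invariant faces of $\Sigma$, that is, to the centrally symmetric dissections. So this polytope realizes $P(B_n)$ and $P(C_n)$. Every maximal centrally symmetric dissection is a triangulation, so its vertices are vertices of $\Sigma$ and lie on the same ellipsoid. \qed

\end{document}
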